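\documentclass[10pt, reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of the Asymptotic Expansion of the Spherical Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Huang's theorem that the rank one spherical integral has a full expansion in powers of $1/N$. A quadratic recursion shows that the normalized logarithm of the integral is a smooth function of $1/N$, so the expansion is Taylor's formula. The only estimate is a comparison with a geometric series. The same equation identifies the coefficients and gives the first two by hand.
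\end{abstract}
\maketitle

\section{Introduction}
Let $B_N$ be an $N\times N$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix. Its rank one spherical integral is
\begin{align*}
I_N^{(\beta)}(\theta,B_N)=\int \exp\{\theta N\,(U^*B_NU)_{11}\}\,dm_N^{(\beta)}(U),
\end{align*}
with $m_N^{(1)}$ and $m_N^{(2)}$ the Haar probability measures of $O(N)$ and $U(N)$. We give a new proof of the following theorem. In it, $R_{B_N}$ is the $R$-transform of the empirical spectral distribution of $B_N$, and the $A_k$ are the normalized derivatives of its Hilbert transform, defined in (\ref{defA}).

\begin{theorem*}
Suppose that $\|B_N\|_\infty\leq M$, and let $\theta$ be real with $|\theta|<\frac{\beta}{12M}$. For every $n\geq 0$,
\begin{align}\label{main}
e^{-\frac{\beta N}{2}\int_0^{2\theta/\beta}R_{B_N}(s)ds}\,I_N^{(\beta)}(\theta,B_N)=m_0+\frac{m_1}{N}+\cdots+\frac{m_n}{N^n}+O\Big(\frac1{N^{n+1}}\Big),
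\end{align}
where the implied constant depends only on $n$ and $M|\theta|/\beta$. The coefficient $m_k$ is a function of $\beta$ and $A_2,\dots,A_{2k+2}$ alone, and
\begin{align}\label{m01}
m_0=\frac1{\sqrt{A_2}},\qquad m_1=\frac1{\beta\sqrt{A_2}}\Big(\frac32\frac{A_4}{A_2^2}-\frac53\frac{A_3^2}{A_2^3}+\frac16\Big).
\end{align}
\end{theorem*}

Huang \cite[Theorems 2 and 3]{Hu} proved this for $|\theta|<1/(4M^2+10M+1)$. That range is contained in ours, because $4M^2+10M+1\geq 14M$.

The leading order had been studied by Guionnet and Ma\"{\i}da \cite{GuMa}. Huang's proof starts from their Gaussian change of measure and restricts the integral to a region of concentration. It then linearizes a quartic exponent with two auxiliary Gaussian variables and removes the restriction. The coefficient $m_1$ is found by computer algebra.

The shortest other route known to us writes the spherical integral as a single contour integral \cite{KTJ, KuWo} and applies the saddle point method. Onatski, Moreira and Hallin \cite[Lemmas 2 and 5]{OMH} carry this out to all orders for sample covariance matrices, and Baik and Lee \cite{BaLe} use it for the spherical spin glass. This route reaches larger values of $\theta$ than the theorem above. It needs an inversion formula, estimates near the saddle point and on the rest of the contour that are uniform in $B_N$, and Stirling's series for the prefactor.

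Our proof involves no asymptotic analysis of an integral. We fix the spectrum and treat $\eps=2/(\beta N)$ as a free variable. The Taylor coefficients in $\theta$ of the gradient of $\log I_N^{(\beta)}$ obey the recursion (\ref{rec}), in which $\eps$ appears only through the factors $1/(1+\ell\eps)$. These factors are smooth and at most $1$ for $\eps\geq0$. Hence $\eps\log I_N^{(\beta)}$ is smooth up to $\eps=0$, and (\ref{main}) is Taylor's formula there. At $\eps=0$ the recursion becomes the equation that defines the $R$-transform.

Several ingredients have appeared before. Mergny and Potters \cite{MePo} use the Dirichlet representation with $\beta N/2$ as a free parameter. They study the resulting deformation of the free cumulants, as do Benaych-Georges, Cuenca and Gorin \cite{BCG}. The linear equation in the proof of Lemma \ref{ode} is a form of the radial differential equation for the Fisher--Bingham integral \cite{KoTa}. For numerical purposes, Sei and Kume \cite{SeKu} integrate equations of this kind, and their logarithmic versions, along paths of spectra. The approach to spherical integrals through their Taylor coefficients is that of Collins \cite{Co}; see Novak \cite{No} for the full rank problem. Our term count gives the large Schr\"oder numbers, whose connection with free cumulants is described in \cite{JMNT}. What we add is the uniform smoothness in Proposition \ref{smooth} and the derivation of the theorem from it.

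\textbf{Organization of the Paper.} Section \ref{sec2} fixes the notation. Section \ref{sec3} proves the theorem for $\beta=1$, first the existence of the expansion and then the statements about its coefficients. Section \ref{sec4} reads off the case $\beta=2$.

\section{Some Notations}\label{sec2}
Vectors in $\R^N$ are multiplied and inverted entry by entry, and a scalar is identified with a constant vector. We write $\av{x}=\frac1N\sum_j x_j$ and $\|x\|=\max_j|x_j|$. Let $\lambda$ be the vector of eigenvalues of $B=B_N$, so that $\|\lambda\|\leq M$.

The Hilbert transform $H_B(z)=\av{(z-\lambda)^{-1}}$ is a bijection from $\R\setminus[\min_j\lambda_j,\max_j\lambda_j]$ onto $\R\setminus\{0\}$, and the $R$-transform is $R_B(t)=H_B^{-1}(t)-1/t$. For $t\neq0$ put
\begin{align}\label{defA}
v=R_B(t),\qquad u=\frac1{v+1/t-\lambda},\qquad h_k=\av{u^k},\qquad
A_k=\frac{h_k}{t^k}=\frac{(-1)^{k-1}}{(k-1)!\,t^k}H_B^{(k-1)}\Big(v+\frac1t\Big).
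\end{align}
Thus $\av{u}=t$. In the theorem, $A_k$ is evaluated at $t=2\theta/\beta$. For $\theta=0$ we set $A_k=1$, and the theorem is trivial.

For $\eps>0$, let $p=(p_1,\dots,p_N)$ have the Dirichlet distribution with all parameters equal to $\kappa=1/(N\eps)$. This is the law of $N$ independent Gamma variables of shape $\kappa$ divided by their sum. With $(x)_\ell=x(x+1)\cdots(x+\ell-1)$, its moments are
\begin{align}\label{mom}
\E\big[p_1^{\ell_1}\cdots p_N^{\ell_N}\big]=\frac{(\kappa)_{\ell_1}\cdots(\kappa)_{\ell_N}}{(N\kappa)_{\ell_1+\cdots+\ell_N}}.
\end{align}
Let $X=\sum_j\lambda_jp_j$, and define the following functions of $(t,\eps)$:
\begin{align*}
Z=\E\big[e^{tX/\eps}\big],\qquad f=\eps\log Z,\qquad W=\frac{\E[Np\,e^{tX/\eps}]}{Z}\in\R^N,\qquad r=\av{\lambda W}.
\end{align*}
A prime denotes $\partial/\partial t$. Directly from the definitions,
\begin{align}\label{basic}
\av{W}=1,\qquad |r|\leq M,\qquad f'=r,\qquad \frac{\partial f}{\partial\lambda_j}=\frac{tW_j}{N}.
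\end{align}
A column of a Haar matrix is a normalized Gaussian vector, so the squared moduli of its entries are Dirichlet with $\kappa=\beta/2$. Diagonalizing $B_N$, we get
\begin{align}\label{dict}
I_N^{(\beta)}(\theta,B_N)=e^{f(t,\eps)/\eps}\qquad\text{at}\qquad t=\frac{2\theta}{\beta},\quad \eps=\frac2{\beta N}.
\end{align}
The hypothesis on $\theta$ becomes $6M|t|<1$. The constant in a term $O(\cdot)$ depends only on $M|t|$ and on the order of the expansion. A function is called \emph{universal} if it does not depend on $N$, $\lambda$ or $t$.

\section{Orthogonal Case}\label{sec3}
We work with general $(t,\eps)$, and set $\beta=1$ only in Theorems \ref{exist} and \ref{coef}.

\subsection{Existence of the Expansion}
The proof rests on one exact equation.

\begin{lemma}\label{ode}
For all real $t$ and all $\eps>0$,
\begin{align}\label{ric}
W+\eps tW'=1+t(\lambda-r)W.
\end{align}
\end{lemma}
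\begin{proof}
By (\ref{mom}), every monomial $Q$ of degree $\ell$ in $p$ satisfies $(N\kappa+\ell)\,\E[p_jQ]=\E[\kappa Q+p_j\partial_{p_j}Q]$. By linearity this holds for $Q=X^\ell$, which gives
\begin{align*}
(1+\ell\eps)\,\E[NpX^\ell]=\E[X^\ell]+\ell\eps\lambda\,\E[NpX^{\ell-1}].
\end{align*}
Since $X$ is bounded, we may multiply by $(t/\eps)^\ell/\ell!$ and sum over $\ell\geq0$. The result is the linear equation $ZW+\eps t(ZW)'=Z+t\lambda ZW$. Now use $\eps Z'=rZ$ and divide by $Z$.
\end{proof}

\begin{proposition}\label{smooth}
The functions $W$ and $f$ extend to $C^\infty$ functions of $(t,\eps)$ on the set $\{6M|t|<1,\ \eps\geq0\}$. On this set $\|\partial_\eps^kW\|$ and $|\partial_\eps^kf|$ are bounded by a constant that depends only on $k$ and $M|t|$.
\end{proposition}
\begin{proof}
For $\eps>0$ the function $W$ is real analytic in $t\in\R$, because $Z>0$. Let $\sum_\ell w_\ell t^\ell$ be its Taylor series at $0$. Since $r=\av{\lambda W}$, equation (\ref{ric}) says that
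\begin{align}\label{rec}
w_0=1,\qquad w_\ell=\frac1{1+\ell\eps}\Big(\lambda w_{\ell-1}-\sum_{i+j=\ell-1}\av{\lambda w_i}\,w_j\Big).
\end{align}
By induction, $w_\ell$ is a sum of $c_\ell$ terms of the form
\begin{align}\label{term}
\frac{b}{(1+d_1\eps)\cdots(1+d_\ell\eps)},\qquad \|b\|\leq M^\ell,\quad 1\leq d_i\leq\ell,
\end{align}
with $b$ and the $d_i$ independent of $\eps$. Here $c_0=1$ and $c_\ell=c_{\ell-1}+\sum_{i+j=\ell-1}c_ic_j$. The sums $\sigma_\ell=\sum_{i\leq\ell}c_i6^{-i}$ satisfy $\sigma_\ell\leq1+(\sigma_{\ell-1}+\sigma_{\ell-1}^2)/6$. So $\sigma_\ell\leq2$ by induction, and $c_\ell\leq2\cdot6^\ell$.

For $\eps\geq0$, the $j$-th derivative of $1/(1+d_i\eps)$ has absolute value at most $j!\,\ell^j$. The product rule therefore writes the $k$-th derivative of (\ref{term}) as $\ell^k$ terms, each of norm at most $k!\,\ell^kM^\ell$. Hence
\begin{align*}
\|\partial_\eps^kw_\ell\|\leq2\,k!\,\ell^{2k}(6M)^\ell\qquad(\ell\geq1,\ \eps\geq0).
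\end{align*}
For any $\rho<1$, the series $\sum_\ell w_\ell t^\ell$ and all its termwise derivatives thus converge uniformly on $\{6M|t|\leq\rho,\ \eps\geq0\}$. For $\eps>0$ its sum is $W$, by analyticity. This proves the claims for $W$. Those for $f$ follow from $f(t,\eps)=\int_0^t\av{\lambda W(s,\eps)}\,ds$.
\end{proof}

From now on $0<6M|t|<1$. Equation (\ref{ric}) and the first three relations in (\ref{basic}) persist at $\eps=0$ by continuity. There (\ref{ric}) reads $tW=(r+1/t-\lambda)^{-1}$, and averaging gives $H_B(r+1/t)=t$. The point $r+1/t$ lies outside $[-M,M]$, since $|r|\leq M$ and $1/|t|>6M$. Therefore
\begin{align}\label{zero}
r(t,0)=R_B(t),\qquad tW(t,0)=u,\qquad f(t,0)=\int_0^tR_B(s)\,ds.
\end{align}
Put $f_k=\partial_\eps^kf(t,0)/k!$. By Proposition \ref{smooth} we have $f_k=O(1)$, and Taylor's formula gives
\begin{align}\label{taylor}
\frac1\eps\Big(f(t,\eps)-\int_0^tR_B(s)\,ds\Big)=f_1+f_2\eps+\cdots+f_{n+1}\eps^n+O(\eps^{n+1}).
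\end{align}

\begin{theorem}\label{exist}
For $\beta=1$ and $|\theta|<\frac1{12M}$, the expansion (\ref{main}) holds. The coefficient $m_k$ is $e^{f_1}$ times a universal polynomial in $f_2,\dots,f_{k+1}$. In particular $m_0=e^{f_1}$ and $m_1=2f_2e^{f_1}$.
\end{theorem}
\begin{proof}
Exponentiate (\ref{taylor}) at $t=2\theta$, $\eps=2/N$, and use (\ref{dict}).
\end{proof}

\subsection{Coefficients of the Expansion}
It remains to express the $f_k$ through the $A_k$. By (\ref{basic}), the vector $V=tW$ is $N$ times the gradient of $f$ in $\lambda$. We expand $V$, and then integrate it along a path that starts at a scalar matrix.

With $\zeta=r+(1-\eps)/t$, equation (\ref{ric}) and the relation $\av{W}=1$ become
\begin{align*}
\eps V'+(\zeta-\lambda)V=1,\qquad\av{V}=t.
\end{align*}
Let $V_k$ and $\zeta_k$ be the Taylor coefficients of $V$ and $\zeta$ at $\eps=0$. By (\ref{zero}), $V_0=u=(\zeta_0-\lambda)^{-1}$. Comparing the coefficients of $\eps^k$ for $k\geq1$ gives
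\begin{align}\label{rec2}
V_k=u^2(P_k-\zeta_k),\qquad\zeta_k=\frac{\av{u^2P_k}}{h_2},\qquad\text{where}\quad P_k=-\frac1u\Big(V_{k-1}'+\sum_{i=1}^{k-1}\zeta_iV_{k-i}\Big).
\end{align}
Since $u'=-\zeta_0'u^2$ and $\av{u'}=1$, derivatives are computed by the rules
\begin{align}\label{rules}
u'=\frac{u^2}{h_2},\qquad h_j'=\frac{j\,h_{j+1}}{h_2}.
\end{align}

\begin{lemma}\label{poly}
For $k\geq1$, $P_k$ is a universal polynomial in $u,h_2^{-1},h_2,\dots,h_{2k}$, of degree at most $2k-1$ in $u$. The first two are
\begin{align*}
P_1=-\frac u{h_2},\qquad P_2=\Big(\frac{5h_3^2}{h_2^4}-\frac{3h_4}{h_2^3}\Big)u-\frac{5h_3}{h_2^3}u^2+\frac3{h_2^2}u^3.
\end{align*}
\end{lemma}
\begin{proof}
We have $P_1=-u'/u=-u/h_2$. Let $k\geq2$ and assume the claim for all smaller indices. For $1\leq i<k$, (\ref{rec2}) shows that $\zeta_i$ and $V_i$ involve no $h_j$ with $j>2k-1$, and that $V_i$ is divisible by $u$ and has degree at most $2k-1$ in $u$. By (\ref{rules}), differentiation preserves divisibility by $u$, and it raises the degree and the largest index by at most one. This gives the claim for $P_k$. Finally,
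\begin{align*}
\zeta_1=-\frac{h_3}{h_2^2},\qquad V_1=\frac{h_3}{h_2^2}u^2-\frac{u^3}{h_2},\qquad
V_1'=\Big(\frac{3h_4}{h_2^3}-\frac{4h_3^2}{h_2^4}\Big)u^2+\frac{4h_3}{h_2^3}u^3-\frac3{h_2^2}u^4,
\end{align*}
and $P_2=-(V_1'+\zeta_1V_1)/u$.
\end{proof}

\begin{proposition}\label{local}
For $k\geq1$, $f_k$ is a universal function of $A_2,\dots,A_{2k}$. Moreover
\begin{align*}
f_1=-\frac12\log A_2,\qquad f_2=\frac34\frac{A_4}{A_2^2}-\frac56\frac{A_3^2}{A_2^3}+\frac1{12}.
\end{align*}
\end{proposition}
\begin{proof}
Replacing $(t,\lambda)$ by $(1,t\lambda)$ changes neither $f$ nor the $A_j$. So assume $t=1$ and $M<1/6$. Then $h_j=A_j$ and $\av{u}=1$, and $u$ has positive entries because $|v|\leq M$. For $0\leq s\leq1$ put
\begin{align*}
u(s)=1-s+su,\qquad\lambda(s)=v+1-\frac1{u(s)}.
\end{align*}
The $j$-th entry of $\lambda(s)$ moves monotonically from $v$ to $\lambda_j$, so $\|\lambda(s)\|\leq M$. Since $\av{u(s)}=1$, the vector that (\ref{defA}) attaches to the spectrum $\lambda(s)$ is $u(s)$. Its moments are
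\begin{align}\label{path}
A_j(s)=\sum_{i=0}^j\binom ji s^i(1-s)^{j-i}A_i,\qquad A_0=A_1=1.
\end{align}
Below, a dot denotes $d/ds$, and integrands are evaluated at the spectrum $\lambda(s)$.

At $s=0$ we have $X=v$, and so $f=v$ for every $\eps$. Since $\dot\lambda=\dot u/u^2$, the last relation in (\ref{basic}) gives
\begin{align*}
f(1,\eps)=v+\int_0^1\av{V\dot u/u^2}\,ds\qquad(\eps>0).
\end{align*}
By Proposition \ref{smooth}, Taylor's formula for $V$ holds uniformly in $s$, so we may compare the coefficients of $\eps^k$. Using (\ref{rec2}) and $\av{\dot u}=0$, we find
\begin{align*}
f_k=\int_0^1\av{P_k\,\dot u}\,ds\qquad(k\geq1).
\end{align*}
Now $\av{u^{j-1}\dot u}=\dot A_j/j$. By Lemma \ref{poly} and (\ref{path}), the integrand is therefore a universal function of $s$ and $A_2,\dots,A_{2k}$. This proves the first claim. For $k=1,2$ the integrands are
\begin{align*}
\av{P_1\dot u}&=-\frac{\dot A_2}{2A_2}=\frac d{ds}\Big(-\frac12\log A_2\Big),\\
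\av{P_2\dot u}&=\Big(\frac{5A_3^2}{A_2^4}-\frac{3A_4}{A_2^3}\Big)\frac{\dot A_2}2-\frac{5A_3}{A_2^3}\frac{\dot A_3}3+\frac3{A_2^2}\frac{\dot A_4}4
=\frac d{ds}\Big(\frac34\frac{A_4}{A_2^2}-\frac56\frac{A_3^2}{A_2^3}\Big).
\end{align*}
The two formulas follow, since every $A_j(0)$ equals $1$.
\end{proof}

\begin{theorem}\label{coef}
The coefficient $m_k$ in Theorem \ref{exist} is a universal function of $A_2,\dots,A_{2k+2}$, and (\ref{m01}) holds with $\beta=1$.
\end{theorem}
\begin{proof}
Insert Proposition \ref{local} in the description of $m_k$ in Theorem \ref{exist}.
\end{proof}

\section{Unitary Case}\label{sec4}
Neither (\ref{taylor}) nor Proposition \ref{local} involves $\beta$, so only the final substitution changes.

\begin{theorem}
For $\beta=2$ and $|\theta|<\frac1{6M}$, the expansion (\ref{main}) and the formulas (\ref{m01}) hold, and $m_k$ is a universal function of $A_2,\dots,A_{2k+2}$.
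\end{theorem}
\begin{proof}
Exponentiate (\ref{taylor}) at $t=\theta$, $\eps=1/N$, and use (\ref{dict}). Again $m_k$ is $e^{f_1}$ times a universal polynomial in $f_2,\dots,f_{k+1}$, now with $m_0=e^{f_1}$ and $m_1=f_2e^{f_1}$. Proposition \ref{local} completes the proof.
\end{proof}

\end{document}
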